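\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gD}{\mathfrak{g}^{\Delta}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\title{Dirac Reduction by Stages for Semidirect Products\\ via the Balance of Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Gay-Balmaz and Yoshimura on Dirac reduction by stages for nonholonomic systems on a semidirect product. Both stages are realized as restrictions to global slices, which makes them compatible automatically. The reduced structure is then read off from Noether's identity, by applying the product rule to the spatial momentum. The proof needs neither the Lie bracket of the semidirect product nor a reduction theory for general invariant distributions. Reduction by an isotropy group, reduction at a momentum level, and the Lagrangian and Hamiltonian variational theorems are obtained as consequences.
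\end{abstract}

\paragraph{Keywords:} Dirac structures, reduction by stages, nonholonomic constraints, advected parameters, momentum maps.

\tableofcontents

\section{Introduction}

\paragraph{Dirac structures in mechanics.}
A two-form and a distribution on a manifold $M$ can be merged into one subbundle of $TM\oplus T^*M$. Integrability aside, this is a Dirac structure in the sense of \cite{Co1990} and \cite{Do1993}. For the canonical form of a cotangent bundle and a linear velocity constraint, it expresses d'Alembert's principle; see \cite{VaMa1995} and \cite{YoMa2006}. For a left invariant constraint on a Lie group, its quotient was determined by \cite{YoMa2007}.

\paragraph{Reduction with broken symmetry.}
For a body rolling under gravity, the energy and the constraint depend on a parameter $a_0\in V^*$, where $V$ is a representation of the configuration group $G$. They are invariant only if $G$ moves the parameter too. The unconstrained theory of such systems is due to \cite{MaRaWe1984} and \cite{HoMaRa1998}, and rolling constraints were treated by \cite{Sc2002}. The general Dirac theory was built by \cite{GBYo2015}, which we cite as [GY], with the numbering of the arXiv version. It culminates in [GY, Theorem 6.3]: a certain Dirac structure on the cotangent bundle of $S=G\,\circledS\,V$ can be reduced first by $V$ and then by $G$, and the result yields the Lie-Poisson-Suslov equations together with the advection equation.

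The proof in [GY] takes as known the formula for the canonical two-form in the left trivialization. From it, a reduction procedure is developed for an arbitrary invariant distribution on $T^*S$, into which the coadjoint operator of the semidirect product is inserted. The quotient bundles of the first stage are worked out separately. Further independent computations give the reduction by the isotropy group of $a_0$ and the reduced variational principles.

\paragraph{Related formulations.}
Reduced equations of this kind can also be formulated on algebroids, as in \cite{GrGr2011}, \cite{LeSo2012} and \cite{BaCeGaMa2018}, or derived from constrained variations, as in \cite{GaOh2023}. More recently, \cite{Yo2026} has reduced Dirac structures on the tangent bundle of a Lie group, and \cite{IbLeSaSa2026} those of optimal control problems. We are not aware of a second proof of the stages theorem itself.

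\paragraph{Goal of the paper.}
We prove all five parts of [GY, Theorem 6.3] from two observations.
\begin{itemize}
\item[\bf (a)] The actions of $V$ and $S$ have global slices, one inside the other. Reducing a bundle then means restricting it, and two restrictions in a row are one restriction.
\item[\bf (b)] Every tangent vector to $T^*S$ is the sum of a vertical vector and an infinitesimal generator. On the first, the canonical two-form is the duality pairing. On the second, by Noether's identity, it is the derivative of the spatial momentum.
\end{itemize}
The only computation left is one application of the product rule. It uses the invariance of the canonical one-form, Cartan's formula and the derivative of $\Ad$, and it produces the reduced structure in its final form. The Maurer-Cartan equation, the bracket and coadjoint action of $S$, and the theory for arbitrary distributions all drop out. No result of [GY] is used.

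The statements proved here belong to [GY]; our contribution is the proof. The idea behind (b) is classical. That Euler's equations express the conservation of spatial momentum is explained in \cite{Ar1966}. The constrained counterpart is the momentum equation of \cite{BKMM1996}, and nonholonomic momenta are studied in the Dirac setting by \cite{JoRa2008}. The skew-symmetrization of our identity \eqref{mixed} is, up to sign conventions, the known expression of the canonical form through the left and right momenta; see \cite[equation (49)]{AlMa1994}. Treating a Lagrangian as a family of Hamiltonians goes back to \cite{Tu1977}, and is done for Dirac systems in \cite{BaCeGaMa2018}.

\paragraph{Outline of the paper.}
Section \ref{sec_setting} contains the definitions, and Section \ref{sec_stages} the theorem and its entire proof. Section \ref{sec_advected} deduces the companion results of [GY] on advected parameters and variational principles. Section \ref{sec_example} treats Chaplygin's ball.

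\section{Dirac systems on semidirect products}\label{sec_setting}

\paragraph{Conventions.}
Let $G$ be a Lie group with Lie algebra $\g$, and let $V$ be a left representation of $G$. Both are finite dimensional, and all maps and curves are smooth. Juxtaposition denotes translation of vectors and covectors on $G$, the actions of $G$ and $\g$ on $V$, and the contragredient actions on $V^*$. For $\xi,\zeta\in\g$, $\mu\in\g^*$, $w\in V$ and $a\in V^*$, we set
\[
\pair{\ad^*_\xi\mu}{\zeta}=\pair{\mu}{[\xi,\zeta]},\qquad
\pair{w\diamond a}{\zeta}=\pair{a}{\zeta w}=-\pair{\zeta a}{w}.
\]
The annihilator of a subspace $C$ is written $C^\circ$.

\paragraph{Dirac structures.}
The bundle $\TT M=TM\oplus T^*M$ carries the symmetric pairing $\alpha(X')+\alpha'(X)$ of $(X,\alpha)$ and $(X',\alpha')$. A {\bfi Dirac structure} in $\TT M$, or in its quotient by a group action, is a subbundle equal to its own orthogonal. A two-form $\Omega$ and a distribution $\Delta$ determine the Dirac structure
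\begin{equation}\label{def_D}
\{(X,\alpha)\in\TT M\mid X\in\Delta,\ \ \alpha(Y)=\Omega(X,Y)\ \text{for all } Y\in\Delta\}.
\end{equation}
Indeed, this is the image of the self-orthogonal subbundle $\Delta\oplus\Delta^\circ$ under the isometry $(X,\lambda)\mapsto(X,\lambda+\mathbf{i}_X\Omega)$.

\paragraph{The phase space.}
The group $S=G\,\circledS\,V$ has the product $(k,y)(g,u)=(kg,y+ku)$. Its left translations lift to $P=T^*S=T^*G\times V\times V^*$ as
\begin{equation}\label{action}
(k,y)\cdot(g,p,u,a_0)=(kg,kp,y+ku,ka_0).
\end{equation}
This action preserves $\Theta=\pair{p}{\dd g}+\pair{a_0}{\dd u}$, and hence $\Omega=-\dd\Theta$. In a cotangent chart of $T^*G$, for $X=(\dot g,\dot p,\dot u,\dot a_0)$ and $Y=(\delta g,\delta p,\delta u,\delta a_0)$,
\begin{equation}\label{darboux}
\Omega(X,Y)=\pair{\delta p}{\dot g}-\pair{\dot p}{\delta g}+\pair{\delta a_0}{\dot u}-\pair{\dot a_0}{\delta u}.
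\end{equation}
Covectors have components $(\alpha_g,\alpha_p,\alpha_u,\alpha_{a_0})$ in such a chart.

\paragraph{The constraint.}
We are given subspaces $\Delta_G(g,a_0)\subset T_gG$ satisfying
\begin{equation}\label{invariance}
\Delta_G(kg,ka_0)=k\,\Delta_G(g,a_0)\qquad\text{for all } k,g\in G,\ a_0\in V^*,
\end{equation}
and we put $\gD(a)=\Delta_G(e,a)$. The subspaces are understood to vary smoothly with constant dimension. This serves only to obtain subbundles and to localize variations; the fiberwise formulas below do not depend on it. As in [GY], define
\[
\Delta(g,p,u,a_0)=\{(\dot g,\dot p,\dot u,\dot a_0)\mid \dot g\in\Delta_G(g,a_0)\}\subset TP,
\]
and let $D\subset\TT P$ be the Dirac structure \eqref{def_D} of $\Omega$ and $\Delta$. For fixed $a_0$, the condition $\dot g\in\Delta_G(g,a_0)$ and the canonical form of $T^*G$ define in the same way a Dirac structure $D^{a_0}\subset\TT(T^*G)$.

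Given $H:P\to\mathbb{R}$, a curve $z(t)$ in $P$ solves the {\bfi Hamilton-Dirac system} if $(\dot z,\dd H(z))\in D$ for all $t$.

\section{Lie-Dirac reduction by stages}\label{sec_stages}

\subsection{Slices and the spatial momentum}

\paragraph{Quotients as restrictions.}
Let a Lie group $K$ act on a manifold $M$. Call a submanifold $\Sigma$ a {\bfi global slice} if the action map $K\times\Sigma\to M$ is a diffeomorphism. If $K$ acts on a vector bundle $E\to M$ by bundle automorphisms, each orbit in $E$ then meets $E|_\Sigma$ exactly once, so that $E/K=E|_\Sigma$. Invariant subbundles and invariant sections descend by restriction.

By \eqref{action}, the submanifolds
\[
P_1=\{u=0\}=T^*G\times V^*,\qquad P_2=\{g=e,\ u=0\}=\g^*\times V^*
\]
are global slices in $P$ for $V$ and for $S$, respectively. Moreover, $G\times\{0\}$ preserves $P_1$, and $P_2$ is a global slice for this action on $P_1$.

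\paragraph{Body variables.}
Put $\mu=g^{-1}p$ and $a=g^{-1}a_0$. In the variables $(g,u,\mu,a)$, the group $S$ translates $(g,u)$ and leaves $(\mu,a)$ fixed. At a point of $P_2$, we write vectors and covectors in these variables as
\[
X=(\xi,w,\rho,b)\in\g\times V\times\g^*\times V^*,\qquad
\alpha=(\beta,c,\eta,v)\in\g^*\times V^*\times\g\times V.
\]
The velocity of a curve in $P$, moved to $P_2$ by $(g,u)^{-1}$, is $(g^{-1}\dot g,g^{-1}\dot u,\dot\mu,\dot a)$.

\begin{lemma}\label{key}
For $X=(\xi,w,\rho,b)$ and $Y=(\zeta,y,\delta\mu,\delta a)$ tangent to $P$ at $(\mu,a)\in P_2$,
\begin{equation}\label{omega}
\Omega(X,Y)=\pair{\delta\mu}{\xi}+\pair{\delta a}{w}
-\pair{\rho-\ad^*_\xi\mu+w\diamond a}{\zeta}-\pair{b+\xi a}{y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the infinitesimal generator of \eqref{action} in the direction $(\zeta,y)$. It moves $g$ with velocity $\zeta g$, moves $u$ with velocity $\zeta u+y$, and fixes $\mu$ and $a$. The associated spatial momentum is therefore
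\[
J=\Theta(Z)=\pair{\mu}{\Ad_{g^{-1}}\zeta}+\pair{ga}{\zeta u+y}.
\]
Since $\Theta$ is invariant, Cartan's formula gives Noether's identity $\mathbf{i}_Z\Omega=\dd J$. At the given point, $Y=Z+(0,0,\delta\mu,\delta a)$. The last vector is tangent to the fiber over $(e,0)$, where $(\mu,a)=(p,a_0)$, so \eqref{darboux} applies to it directly. Hence
\begin{equation}\label{mixed}
\Omega(X,Y)=\pair{\delta\mu}{\xi}+\pair{\delta a}{w}-\dd J(X).
\end{equation}
The product rule at $g=e$, $u=0$ gives
\[
\dd J(X)=\pair{\rho}{\zeta}-\pair{\mu}{[\xi,\zeta]}+\pair{a}{\zeta w}+\pair{\xi a+b}{y},
\]
and \eqref{omega} follows.
\end{proof}

\subsection{The reduction theorem}

\paragraph{Reduced systems.}
Let $H$ be $S$-invariant, so that $H=h(\mu,a)$. The section $\dd H$ descends to both quotients, and the two {\bfi reduced Hamilton-Dirac systems} are
\begin{align}
\big((\dot g,\dot p,\dot u,\dot a_0),\dd H\big)&\in (D/V)(g,p,a_0),\label{system1}\\
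\big((\xi,w,\dot\mu,\dot a),\dd H\big)&\in (D/S)(\mu,a).\label{system2}
\end{align}
Their unknowns are the curves $(g,p,a_0,\dot u)$ and $(\mu,a,\xi,w)$. In the first, $\dot u$ is a variable in its own right, because $u$ has been factored out.

\begin{theorem}[{[GY, Theorem 6.3]}]\label{main}
Assume \eqref{invariance}, and let $H=h(\mu,a)$ be any $S$-invariant Hamiltonian on $T^*S$.
\begin{itemize}
\item[\bf (i)] Both $\Delta$ and $D$ are invariant under $S$.
\item[\bf (ii)] The quotient $D/V$ is a Dirac structure in $\TT P/V$. Its fiber at $(g,p,a_0)$, like the fiber of $D$ at each point $(g,p,u,a_0)$, is given by
\begin{equation}\label{stage1}
\alpha_p=\dot g\in\Delta_G(g,a_0),\quad
\dot p+\alpha_g\in\Delta_G(g,a_0)^\circ,\quad
\dot a_0+\alpha_u=0,\quad \alpha_{a_0}=\dot u.
\end{equation}
\item[\bf (iii)] System \eqref{system1} is equivalent to the implicit Hamilton-d'Alembert equations
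\begin{equation}\label{HdA}
\dot g=\frac{\partial H}{\partial p}\in\Delta_G(g,a_0),\quad
\dot p+\frac{\partial H}{\partial g}\in\Delta_G(g,a_0)^\circ,\quad
\dot a_0=0,\quad \dot u=\frac{\partial H}{\partial a_0}.
\end{equation}
\item[\bf (iv)] The structure $D/V$ is invariant under $G=S/V$, and
\[
(\TT P/V)/G=\TT P/S,\qquad (D/V)/G=D/S.
\]
The latter is a Dirac structure, whose fiber at $(\mu,a)$ is given by
\begin{equation}\label{stage2}
\begin{gathered}
\eta=\xi\in\gD(a),\qquad v=w,\\
\beta+\rho-\ad^*_\xi\mu+w\diamond a\in\gD(a)^\circ,\qquad c+b+\xi a=0.
\end{gathered}
\end{equation}
\item[\bf (v)] System \eqref{system2} is equivalent to the implicit Lie-Poisson-Suslov equations with advection,
\begin{equation}\label{LPS}
\xi=\frac{\delta h}{\delta\mu}\in\gD(a),\quad w=\frac{\delta h}{\delta a},\quad
\dot\mu-\ad^*_\xi\mu+w\diamond a\in\gD(a)^\circ,\quad \dot a+\xi a=0.
\end{equation}
\end{itemize}
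Furthermore, a curve in $P$ solves the Hamilton-Dirac system if and only if its image solves \eqref{system1}, and if and only if its image, with $\xi=g^{-1}\dot g$ and $w=g^{-1}\dot u$, solves \eqref{system2}.
\end{theorem}

\begin{proof}
\emph{Invariance.} The action \eqref{action} replaces $(g,\dot g,a_0)$ by $(kg,k\dot g,ka_0)$, so it preserves $\Delta$ by \eqref{invariance}. It also preserves $\Omega$, hence $D$. This is (i).

\emph{Quotients.} The slices give $D/V=D|_{P_1}$ and $D/S=D|_{P_2}$, and these are Dirac structures because $D$ is one. The group $S/V$ acts on $\TT P/V=\TT P|_{P_1}$ as $G\times\{0\}$ does, so it preserves $D|_{P_1}$. The quotient by this action is the further restriction to $P_2$, which proves the two equalities in (iv).

\emph{Fibers.} Insert \eqref{darboux} into \eqref{def_D}. The component $\delta g$ ranges over $\Delta_G(g,a_0)$ and the other three are free, which gives \eqref{stage1}. Next insert \eqref{omega} into \eqref{def_D}. The component $\zeta$ ranges over $\gD(a)$ and the other three are free, which gives \eqref{stage2}. This completes (ii) and (iv).

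\emph{Dynamics.} Take $\alpha=\dd H$. In \eqref{stage1} we have $\alpha_u=0$, which gives (iii). In \eqref{stage2} we have $\alpha=(0,0,\delta h/\delta\mu,\delta h/\delta a)$ and $(\rho,b)=(\dot\mu,\dot a)$, which gives (v). The last assertion holds because a pair belongs to the invariant set $D$ exactly when its translate to a slice does.
\end{proof}

\begin{remark}[\textbf{Origin of the terms}]
The three coupling terms in \eqref{stage2} come from the three occurrences of the configuration in $J$: the factor $\Ad_{g^{-1}}$ gives $-\ad^*_\xi\mu$, the factor $u$ gives $w\diamond a$, and the factor $g$ in $ga$ gives $\xi a$. The advection equation is the conservation of the momentum $a_0=ga$. It holds because the constraint never forbids a translation by $V$.
\end{remark}

\section{Advected parameters and variational structures}\label{sec_advected}

Nothing in this section is needed for Theorem \ref{main}. Its purpose is to show that the other reduction theorems of [GY] require no further computation of a symplectic form.

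\subsection{Reduction at a fixed value of the parameter}

Fix $a_0$, with isotropy group $G_{a_0}$, and put $a=g^{-1}a_0$. Describe a vector on $T^*G$ by $(\xi,\rho)=(g^{-1}\dot g,\dot\mu)$, and a covector by the dual components $(\beta,\eta)$. Left translations do not change these components. The map $g\mapsto g^{-1}a_0$ identifies the cosets $G_{a_0}g$ with the points of the orbit $\operatorname{Orb}(a_0)$.

We also recall the reduction of \cite{BlVa2001} at a level set $N$ of a momentum map. One first forms
\[
D_N=\{(X,\alpha|_{TN})\mid X\in TN,\ (X,\alpha)\in D\}.
\]
If $\pi$ denotes the quotient map of $N$ by the isotropy group of the momentum value, the reduced structure consists of the pairs $(T\pi\,X,\bar\alpha)$ with $(X,\pi^*\bar\alpha)\in D_N$.

\begin{proposition}[{[GY, Proposition 5.1 and Theorem 6.4]}]\label{fixed}\leavevmode
\begin{itemize}
\item[\bf (i)] The structure $D^{a_0}$ is $G_{a_0}$-invariant. The fiber of its quotient at $(a,\mu)\in\operatorname{Orb}(a_0)\times\g^*$ is given by
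\begin{equation}\label{isotropy}
\eta=\xi\in\gD(a),\qquad \beta+\rho-\ad^*_\xi\mu\in\gD(a)^\circ.
\end{equation}
\item[\bf (ii)] The reduction of $D$ by $V$ at the momentum value $a_0$ is $D^{a_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{darboux}, the first two conditions in \eqref{stage1} are those that define $D^{a_0}$. So a pair belongs to $D^{a_0}$ if and only if its extension by $\dot u=\alpha_{a_0}=0$, $\dot a_0=\alpha_u=0$ belongs to $D$. In body variables this extension has $w=v=0$, $c=0$ and $b=-\xi a$, and \eqref{stage2} becomes \eqref{isotropy}. These conditions involve $g$ only through $a$, which proves (i).

By \eqref{stage1}, the generator of $y\in V$ and the covector $\dd\pair{a_0}{y}$ form a pair in $D$. Thus $a_0$ is a momentum map for $V$. On a level set $N=T^*G\times V$ we have $\dot a_0=0$, which forces $\alpha_u=0$. Restricting covectors to $TN$ discards $\alpha_{a_0}$, which leaves $\dot u$ free. Hence $D_N=D^{a_0}\oplus(V\oplus\{0\})$, and its projection to $N/V=T^*G$ is $D^{a_0}$.
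\end{proof}

\subsection{Variational principles}

\paragraph{First variations.}
Let $z(t)$, $t_1\le t\le t_2$, be a curve in $T^*S$ or $T^*G$, with canonical forms $\Theta$ and $\Omega$. For a variation of $z$ we have $\Omega(\dot z,\delta z)=\delta(\Theta(\dot z))-\frac{d}{dt}\Theta(\delta z)$. If the endpoints are fixed in the configuration space, then
\begin{equation}\label{var0}
\delta\int\Theta(\dot z)\,dt=\int\Omega(\dot z,\delta z)\,dt.
\end{equation}
The reduced principles prescribe variations of the form
\begin{equation}\label{variations}
\delta\xi=\dot\zeta+[\xi,\zeta],\qquad \delta w=\dot y+\xi y-\zeta w,
\end{equation}
where $\zeta(t)\in\gD(a(t))$ and $y(t)\in V$ vanish at the endpoints. Integration by parts gives
\begin{align}
\delta\int\pair{\mu}{\xi}dt&=\int\big\{\pair{\delta\mu}{\xi}-\pair{\dot\mu-\ad^*_\xi\mu}{\zeta}\big\}\,dt,\label{var1}\\
\delta\int\pair{a}{w}dt&=\int\big\{\pair{\delta a}{w}-\pair{w\diamond a}{\zeta}-\pair{\dot a+\xi a}{y}\big\}\,dt.\label{var2}
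\end{align}
An admissible variation at one interior time extends, by a local frame and a bump function, to an admissible variation supported near that time. Stationarity is therefore equivalent to the pointwise vanishing of the integrand on admissible variations.

\begin{theorem}[{[GY, Theorem 6.5]}]\label{phase}
Let $H=h(\mu,a)$, let $z=(g,p,u,a_0)$ be a curve in $P$, and put $\xi=g^{-1}\dot g$, $w=g^{-1}\dot u$. The four assertions below are equivalent.
\begin{itemize}
\item[\bf (i)] $\dot z\in\Delta$, and $\int\{\pair{p}{\dot g}+\pair{a_0}{\dot u}-H\}\,dt$ is stationary under all $\delta z\in\Delta$ for which $\delta g$ and $\delta u$ vanish at the endpoints.
\item[\bf (ii)] Equations \eqref{HdA} hold.
\item[\bf (iii)] $\xi\in\gD(a)$, and $\int\{\pair{\mu}{\xi}+\pair{a}{w}-h\}\,dt$ is stationary under \eqref{variations}, with $\delta\mu$ and $\delta a$ free.
\item[\bf (iv)] Equations \eqref{LPS} hold.
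\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{var0} and \eqref{def_D}, assertion (i) says that $(\dot z,\dd H)\in D$. By Theorem \ref{main}, so do (ii) and (iv). Adding \eqref{var1} and \eqref{var2} shows that (iii) is equivalent to (iv).
\end{proof}

\paragraph{Systems with a fixed parameter.}
To treat Hamiltonians and Lagrangians together, fix $a_0$ and take a function $f(\mu,a,\psi)$, where $\psi$ is an auxiliary variable in a finite dimensional vector space. Put $F(g,p,\psi)=f(g^{-1}p,g^{-1}a_0,\psi)$, and let $\dd F$ be its differential on $T^*G$ at fixed $\psi$.

\begin{theorem}\label{param}
Let $(g,p,\psi)$ be a curve, and put $\xi=g^{-1}\dot g$, $\mu=g^{-1}p$, $a=g^{-1}a_0$. The four assertions below are equivalent.
\begin{itemize}
\item[\bf (i)] $\dot g\in\Delta_G(g,a_0)$, and $\int\{\pair{p}{\dot g}-F\}\,dt$ is stationary under all $\delta g\in\Delta_G(g,a_0)$ vanishing at the endpoints, with $\delta p$ and $\delta\psi$ free.
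\item[\bf (ii)] $\partial F/\partial\psi=0$ and $((\dot g,\dot p),\dd F)\in D^{a_0}$.
\item[\bf (iii)] $\xi\in\gD(a)$, and $\int\{\pair{\mu}{\xi}-f\}\,dt$ is stationary under $\delta\xi$ as in \eqref{variations} and $\delta a=-\zeta a$, with $\delta\mu$ and $\delta\psi$ free.
\item[\bf (iv)] The curve satisfies
\[
\frac{\delta f}{\delta\psi}=0,\qquad \xi=\frac{\delta f}{\delta\mu}\in\gD(a),\qquad
\dot\mu-\ad^*_\xi\mu+\frac{\delta f}{\delta a}\diamond a\in\gD(a)^\circ.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Formula \eqref{var0} shows that (i) is equivalent to (ii). A displacement $\delta g=g\zeta$ changes $a$ by $-\zeta a$, and hence changes $f$ by $\pair{\frac{\delta f}{\delta a}\diamond a}{\zeta}$. The components of $\dd F$ are thus $(\beta,\eta)=(\frac{\delta f}{\delta a}\diamond a,\frac{\delta f}{\delta\mu})$. With these, \eqref{isotropy} turns (ii) into (iv), and \eqref{var1} turns (iii) into (iv).
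\end{proof}

\paragraph{Hamiltonian side.}
Take $f=h$, with no auxiliary variable. Then Theorem \ref{param} is [GY, Theorem 4.8]. The proof also shows that (iv) is the Dirac system of the reduced structure \eqref{isotropy}, which is [GY, Proposition 5.6].

\paragraph{Lagrangian side.}
Let $L(g,v_g,a_0)=\ell(g^{-1}v_g,g^{-1}a_0)$ be an invariant Lagrangian, degenerate or not. Take $\psi\in\g$ and $f=\pair{\mu}{\psi}-\ell(\psi,a)$. With $v_g=g\psi$, the integrand in (i) is $L+\pair{p}{\dot g-v_g}$. Stationarity in $p$ gives $\dot g=v_g$, so the constraint may be imposed on either, and (i) is the Lagrange-d'Alembert-Pontryagin principle. In the same way, (iii) is its reduced form.

The condition $\partial F/\partial\psi=0$ means $p=\partial L/\partial v_g$. Where it holds, the terms containing $\dd v_g$ cancel, and $\dd F=(-\partial L/\partial g,v_g)$ is the Dirac differential of $L$. Hence (ii) is the Lagrange-Dirac system, while (iv) reads
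\[
\mu=\frac{\delta\ell}{\delta\psi},\qquad \xi=\psi\in\gD(a),\qquad
\dot\mu-\ad^*_\xi\mu-\frac{\delta\ell}{\delta a}\diamond a\in\gD(a)^\circ.
\]
These are the implicit Euler-Poincar\'e-Suslov equations with advected parameters, and we have recovered [GY, Theorem 4.3 and Proposition 5.3]. Theorems 4.1 and 4.6 of [GY] are the special cases in which there is no constraint, or $G$ is itself a semidirect product.

\begin{remark}[\textbf{Infinite dimensions}]
The fluid examples of [GY] apply the finite dimensional formulas to diffeomorphism groups with regular duals. The computations above carry over in the same formal sense. We make no analytic claim about that setting.
\end{remark}

\section{Example: the Chaplygin ball}\label{sec_example}

Take $G=SE(3)$, acting on $V=\mathbb{R}^3$ by its rotational part. Write $\xi=(\omega,U)$ and $\mu=(\Pi,\lambda)$, and let $a=\Gamma$ be the vertical direction seen from the body. The ball has radius $r$, mass $m$ and inertia tensor $\mathbb{I}$, and its center of mass is offset from its geometric center by $l\chi$. With $\gamma$ the gravitational acceleration and $s=r\Gamma+l\chi$,
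\[
h=\tfrac12\,\Pi\cdot\mathbb{I}^{-1}\Pi+\tfrac{1}{2m}|\lambda|^2+m\gamma l\,\Gamma\cdot\chi,\qquad
\gD(\Gamma)=\{(\omega,\omega\times s)\mid\omega\in\mathbb{R}^3\}.
\]
The annihilator consists of the pairs $(A,B)$ with $A+s\times B=0$, and
\[
\dot\mu-\ad^*_\xi\mu+w\diamond a
=\big(\dot\Pi+\omega\times\Pi+U\times\lambda+m\gamma l\,\chi\times\Gamma,\ \dot\lambda+\omega\times\lambda\big).
\]
Since $\Pi=\mathbb{I}\omega$ and $\lambda=mU=m\,\omega\times s$, equations \eqref{LPS} become
\[
\Big(\frac{d}{dt}+\omega\times\Big)(\Pi+s\times\lambda)=\dot s\times\lambda-m\gamma l\,\chi\times\Gamma,
\qquad \dot\Gamma+\omega\times\Gamma=0.
\]
This agrees with [GY, \S7.4]. The admissible generators are the rotations about the point of contact, so the momentum balance of Section \ref{sec_stages} is here the balance of angular momentum about that point.

\end{document}
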